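\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}
\title{\textbf{\Large Donaldson's equation and the space of volume forms\\ on a manifold with boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Neumann problem for Donaldson's equation on every compact Riemannian manifold with smooth boundary, with second derivative estimates that stay uniform as the equation degenerates. No convexity of the boundary is needed. As a consequence, any two points of the space of volume forms are joined by a unique $C^{1,1}$ geodesic, and the completion of this space is CAT(0). The density obeys a maximum principle along all geodesics exactly when the Ricci curvature is nonnegative and the boundary is convex.
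\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Much is known about geodesics in spaces of potentials over closed manifolds. We refer to \cite{Chen,CC,CTW} for K\"ahler metrics, to \cite{GS} for conformal metrics, and to \cite{Don,CH,Chu} for volume forms. The last of these spaces was introduced by Donaldson \cite{Don}, who related its geodesic equation to Nahm's equations and to a free boundary problem. Here we treat the case where the manifold has a boundary.

Let $(X,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$ with boundary $\pa X$ and outward unit normal $\nu$. Write $\II(\tau,\tau')=\langle\nabla_\tau\nu,\tau'\rangle$ for the second fundamental form, so that $\II>0$ for a Euclidean ball. Define
\[
\cH:=\{\phi\in C^\infty(X);\ 1+\Delta\phi>0\ \text{in }X,\ \ \phi_\nu=0\ \text{on }\pa X\}.
\]
The map $\phi\mapsto(1+\Delta\phi)\,d\mu_g$ identifies $\cH/\R$ with the smooth volume forms of total mass $\Vol(X)$. Donaldson's metric is
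\[
\|\psi\|_\phi^2=\int_X\psi^2(1+\Delta\phi)\,d\mu_g,
\]
and $d$ denotes the infimum of lengths of piecewise smooth paths in $\cH$.

\begin{convention}
We put $N=X\times[0,1]$ and call $\pa X\times\{0,1\}$ its edge. The symbols $\nabla$ and $\Delta$ act on the $X$ variable only, and the volume and area elements are omitted from integrals. For $\phi_0,\phi_1\in\cH$ we write $\rho_i=1+\Delta\phi_i$ and $m=\min\{\min\rho_0,\min\rho_1\}$.
\end{convention}

The problem to be solved is
\begin{equation}\label{eq:main}
\begin{cases}
Q(u):=u_{tt}(1+\Delta u)-|\nabla u_t|^2=\ve&\quad\text{in }N,\\
u_\nu=0&\quad\text{on }\pa X\times[0,1],\\
u(\cdot,0)=\phi_0,\quad u(\cdot,1)=\phi_1.
\end{cases}
\end{equation}
For $\ve=0$ this is the geodesic equation of $\cH$. We call $u\in C^{1,1}(N)$ \emph{admissible} if $u_{tt}$, $1+\Delta u$ and $Q(u)$ are nonnegative almost everywhere.

When $\pa X=\emptyset$, X. X. Chen and W. He \cite{CH} solved \eqref{eq:main} for $\ve>0$ and bounded $u_{tt}$, $\nabla u_t$ and $\Delta u$ independently of $\ve$. They deduced that $(\cH,d)$ is a metric space of nonpositive curvature. Chu \cite{Chu} later bounded the whole Hessian. We know of no earlier treatment of the case $\pa X\neq\emptyset$, nor of a printed conjecture about it. It does not reduce to the closed case by doubling. In general the doubled metric is only Lipschitz, and its curvature has a singular part along $\pa X$, whereas the estimates of \cite{CH,Chu} depend on curvature bounds.

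Second derivative estimates for fully nonlinear Neumann problems usually require some convexity. Lions, Trudinger and Urbas \cite{LTU} and Ma and Qiu \cite{MQ} work on uniformly convex domains. Li and Nguyen \cite{LN} showed that the estimate can fail for the $\sigma_k$-Yamabe equation if the boundary mean curvature is negative. Our first result says that \eqref{eq:main} needs no such hypothesis.

\begin{theorem}\label{thm:1}
Let $(X,g)$ be a smooth compact connected Riemannian manifold with boundary, and let $\phi_0,\phi_1\in\cH$. For each $\ve\in(0,1]$, problem \eqref{eq:main} has a unique admissible solution $u^\ve$. It is smooth away from the edge and belongs to $C^{2,\alpha}(N)$ for some $\alpha>0$. Moreover,
\[
\|u^\ve\|_{C^2(N)}\leq C,
\]
where $C$ depends only on $(X,g)$, $m$ and $\|\phi_i\|_{C^3}$, and not on $\ve$.
\end{theorem}

The restriction at the edge is necessary: on every $X$ there are data for which $u^\ve\notin C^3(N)$. See Proposition \ref{prop:edge}.

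The second derivative estimate has two steps. The first bounds $u_{tt}$ and then $\Delta u$, in the same order as \cite{CH}. At the boundary we differentiate the equation in the normal direction. Since $Q$ is quadratic, this gives the exact identity
\begin{equation}\label{eq:key}
u_{tt}\,\pa_\nu\Delta u=-2\,\II(\nabla u_t,\nabla u_t)\qquad\text{on }\pa X\times(0,1).
\end{equation}
By admissibility, \eqref{eq:key} is a Robin inequality for $1+\Delta u$ whose constant does not see $\ve$. In the second step we subtract the tangential trace from \eqref{eq:key}. This controls $u_{\nu\nu\nu}$ and takes the place of the barrier for $u_{\nu\nu}$, which is where \cite{LTU,MQ} use convexity most heavily.

We use several familiar devices. The weight built from the distance to $\pa X$ is common in Neumann gradient estimates; see \cite{RChen}. The first order correction of the Hessian comes from \cite{LTU}. Adding $|\nabla u|^2$ to its largest eigenvalue is in the spirit of \cite{CTW,Chu}. Our function $z$ below is a form of the Legendre transform used in \cite{Don}.

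Letting $\ve\to0$ we obtain the following.

\begin{theorem}\label{thm:2}
For $\ve=0$ and any $\phi_0,\phi_1\in\cH$, problem \eqref{eq:main} has a unique admissible solution $u\in C^{1,1}(N)$. The function $d$ is a metric on $\cH$, its completion $\overline{\cH}$ is a CAT(0) space, and $t\mapsto u(\cdot,t)$ is the constant speed geodesic of $\overline{\cH}$ from $\phi_0$ to $\phi_1$.
\end{theorem}

Although convexity does not affect existence, the geodesics do detect it.

\begin{theorem}\label{thm:3}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Ric\geq0$ in $X$ and $\II\geq0$ on $\pa X$.
\item[(ii)] For all $\phi_0,\phi_1\in\cH$, the geodesic satisfies $1+\Delta u\leq\max\{\max\rho_0,\max\rho_1\}$ almost everywhere in $N$.
\end{itemize}
\end{theorem}

This parallels the characterizations of Ricci bounds by optimal transport \cite{vRS}, and of convex boundaries by the Neumann semigroup \cite{Wang}.

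Section \ref{sec:est} contains the a priori estimates and the counter-examples at the edge. Section \ref{sec:exist} proves Theorem \ref{thm:1} and constructs the geodesics. Section \ref{sec:metric} studies the distance $d$, and Section \ref{sec:convex} proves Theorem \ref{thm:3}. The comparison principle and the regularity theory at the edge rest on an even reflection and are collected in Appendix \ref{app}.

\section{A priori estimates}\label{sec:est}

In this section $0<\ve\leq1$, and $u\in C^2(N)$ is an admissible solution of \eqref{eq:main} which is smooth away from the edge. Constants $C,C_1,C_2,\dots$ depend only on the quantities listed in Theorem \ref{thm:1}. We abbreviate
\[
a=u_{tt},\qquad B=1+\Delta u,\qquad p=\nabla u_t,
\]
so that $a,B>0$ and $|p|^2<aB$.

We start with the algebra of $Q$. For $r=(a,B,p)$ and $r'=(a',B',p')$ in $\R\times\R\times\R^n$, let
\[
[r,r']=\tfrac12(aB'+a'B)-\langle p,p'\rangle,\qquad Q(r)=[r,r],\qquad
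\cC=\{r;\ a,B,Q(r)\geq0\}.
\]

\begin{lemma}\label{lem:alg}
(i) If $r,r'\in\cC$, then $[r,r']\geq\sqrt{Q(r)Q(r')}$. Hence $\cC$ is a convex cone on which $\sqrt Q$ is superadditive.

(ii) If $r\in\cC$, $Q(r)>0$ and $[r,r']=0$, then $Q(r')\leq0$.
\end{lemma}
\begin{proof}
For (i), $\frac12(aB'+a'B)\geq\sqrt{aB\,a'B'}\geq\sqrt{Q(r)Q(r')}+|p||p'|$. For (ii),
\[
4aB\,a'B'\leq(aB'+a'B)^2=4\langle p,p'\rangle^2\leq4aB|p'|^2.\qedhere
\]
\end{proof}

The linearized operator and its bilinear form are
\begin{align*}
\cL f&=Bf_{tt}+a\Delta f-2\nabla_pf_t,\\
\Gamma(f,h)&=Bf_th_t+a\langle\nabla f,\nabla h\rangle-f_t\nabla_ph-h_t\nabla_pf.
\end{align*}
Thus $\cL(fh)=f\cL h+h\cL f+2\Gamma(f,h)$, and
\begin{equation}\label{eq:Gamma}
\Gamma(f,f)=a\Big|\nabla f-\frac{f_t}{a}p\Big|^2+\frac{\ve}{a}f_t^2 .
\end{equation}
The same formulas define $\cL T$ and $\Gamma(T,T)$ for a time dependent tensor $T$ on $X$, with $\Delta$ the rough Laplacian. We have $\cL|T|^2=2\langle\cL T,T\rangle+2\Gamma(T,T)$. Where $T\neq0$, Kato's inequality $\Gamma(|T|,|T|)\leq\Gamma(T,T)$ holds, so $\cL|T|\geq-|\cL T|$.

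Set
\[
v=u-\phi_0,\qquad z=tu_t-v.
\]
Since $u$ is convex in $t$, we have $0\leq z\leq2t\max|u_t|$. Both $v$ and $z$ satisfy the Neumann condition.

\begin{lemma}\label{lem:id}
In $X\times(0,1)$,
\begin{gather}
\cL z=a\rho_0,\qquad\Gamma(z,z)\geq a|\nabla v|^2,\label{eq:z}\\
\cL\nabla u=a\,\Ric(\nabla u),\qquad\cL\nabla v=a\big(\Ric(\nabla v)-\nabla\rho_0\big),\label{eq:grad}\\
\cL a\geq0,\qquad\cL B\geq2\Ric(p,p).\label{eq:aB}
\end{gather}
For every unit vector $\xi$, with $C$ depending only on $g$,
\begin{equation}\label{eq:hess}
(\cL\nabla^2u)(\xi,\xi)\geq-Ca\big(|\nabla^2u|+|\nabla u|+B\big).
\end{equation}
\end{lemma}
\begin{proof}
The equation gives $\cL u=2\ve-a$ and $\Gamma(t,u_t)=\ve$, and its $t$ derivative gives $\cL u_t=0$. Therefore $\cL z=2\ve-(2\ve-a)+a\Delta\phi_0=a\rho_0$. Since $z_t=ta$ and $\nabla z=tp-\nabla v$, the second half of \eqref{eq:z} follows from \eqref{eq:Gamma}.

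The gradient of the equation is $B\nabla a+a\nabla\Delta u-2\nabla_pp=0$. Together with $\Delta\nabla f=\nabla\Delta f+\Ric(\nabla f)$ this yields \eqref{eq:grad}.

Let $r=(a,B,p)$, and let $D$ be $\pa_t$ or the covariant derivative along a geodesic of $X$. From $Q(r)=\ve$ we get $[r,Dr]=0$. Lemma \ref{lem:alg}(ii) then gives $[r,D^2r]=-Q(Dr)\geq0$, that is,
\begin{equation}\label{eq:conc}
B\,D^2a+a\,D^2B-2\langle p,D^2p\rangle\geq0.
\end{equation}
For $D=\pa_t$ this says $\cL a\geq0$. Summing \eqref{eq:conc} over an orthonormal frame, and using $\Delta a=B_{tt}$ and $\Delta p=\nabla B_t+\Ric(p)$, we obtain the inequality for $B$.

Finally take $D=\nabla_\xi$. By the Ricci identities, the left side of \eqref{eq:conc} differs from $(\cL\nabla^2u)(\xi,\xi)$ by at most $Ca(|\nabla^2u|+|\nabla u|)+C|p|^2$. As $|p|^2\leq aB$, this proves \eqref{eq:hess}.
\end{proof}

We next record what happens on the boundary. If $f_\nu=0$ on $\pa X$, tangential differentiation gives
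\begin{equation}\label{eq:mixed}
\nabla^2f(\tau,\nu)=-\II(\tau,\nabla f)\ \ \text{for }\tau\in T\pa X,\qquad
\pa_\nu|\nabla f|^2=-2\,\II(\nabla f,\nabla f).
\end{equation}
Fix a smooth section $P$ of $\mathrm{Hom}(TX,\mathrm{Sym}^2T^*X)$ such that $P(\tau')(\tau,\nu)=\II(\tau,\tau')$ for all $\tau,\tau'\in T\pa X$, and put
\[
S=\nabla^2u+P(\nabla u).
\]
By \eqref{eq:mixed}, $\nu$ is an eigenvector of $S$ along $\pa X$. We measure $S$ and $\II$ in the operator norm.

\begin{lemma}\label{lem:bdry}
On $\pa X\times(0,1)$ we have $a_\nu=0$, the identity \eqref{eq:key}, and $|B_\nu|\leq2|\II|B$. There is also a constant $\kappa\geq2\max|\II|$, depending only on $(X,g)$, such that
\begin{equation}\label{eq:third}
|(\nabla_\nu S)(\xi,\xi)|\leq\kappa\big(|S|+|\nabla u|+B\big)
\end{equation}
whenever the unit vector $\xi$ is tangential or normal.
\end{lemma}
\begin{proof}
The functions $u_t$ and $a$ inherit the Neumann condition. The normal derivative of the equation therefore reads $aB_\nu=\pa_\nu|p|^2=-2\,\II(p,p)$, which is \eqref{eq:key}. Since $|p|^2\leq aB$, we get $|B_\nu|\leq2|\II|B$.

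Let $\tau$ be a tangential unit vector. Differentiate the first identity in \eqref{eq:mixed} along $\tau$, with $f=u$, and commute derivatives. This gives
\[
(\nabla_\nu\nabla^2u)(\tau,\tau)=O(|\nabla^2u|+|\nabla u|).
\]
For an orthonormal basis $\{\tau_\alpha\}$ of $T\pa X$,
\[
(\nabla_\nu\nabla^2u)(\nu,\nu)=B_\nu-\sum_\alpha(\nabla_\nu\nabla^2u)(\tau_\alpha,\tau_\alpha)=O(|\nabla^2u|+|\nabla u|+B).
\]
The derivative of $P(\nabla u)$ is $O(|\nabla^2u|+|\nabla u|)$, and $|\nabla^2u|\leq C(|S|+|\nabla u|)$. All these constants depend only on $(X,g)$, so \eqref{eq:third} follows.
\end{proof}

Let $\delta_X\geq0$ be a smooth function on $X$ equal to the distance to $\pa X$ near $\pa X$. For the rest of the section,
\[
\Lambda=n\kappa+1,\qquad\eta=e^{\Lambda\delta_X}\geq1.
\]
Then $\eta_\nu=-\Lambda\eta$, $\cL\eta=a\Delta\eta$ and $\Gamma(\eta,f)=\langle\nabla\eta,a\nabla f-f_tp\rangle$. In particular $\Gamma(\eta,\eta)=a|\nabla\eta|^2$.

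\subsection{First derivatives}

\begin{lemma}\label{lem:ut}
We have $|u_t|\leq\max|\phi_1-\phi_0|+\ve/(2m)$ in $N$.
\end{lemma}
\begin{proof}
Let $M$ denote the right side, and let $w=\phi_0-Mt+\ve t^2/(2m)$. Then $w$ is admissible, $Q(w)=\ve\rho_0/m\geq\ve$, and $w\leq u$ at $t=0,1$. Lemma \ref{lem:comp} gives $w\leq u$, so $u_t(\cdot,0)\geq-M$. In the same way $u_t(\cdot,1)\leq M$. Finally, $u_t$ increases with $t$.
\end{proof}

Consequently $|u|\leq C$ and $0\leq z\leq Ct$.

\begin{lemma}\label{lem:grad}
We have $|\nabla u|\leq C$ in $N$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality for $\Gamma$,
\[
2|\Gamma(\eta,|\nabla v|^2)|\leq2\eta\,\Gamma(\nabla v,\nabla v)+2a\eta^{-1}|\nabla\eta|^2|\nabla v|^2.
\]
Together with \eqref{eq:grad}, this shows $\cL(\eta|\nabla v|^2)\geq-C_1a(|\nabla v|^2+1)$ with $C_1>0$. By \eqref{eq:z}, $\cL z^2\geq2a|\nabla v|^2$. Hence $G=\eta|\nabla v|^2+C_1z^2$ satisfies
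\[
\cL G\geq C_1a(|\nabla v|^2-1).
\]
At an interior maximum of $G$ we get $|\nabla v|\leq1$. At a maximum on $\pa X\times(0,1)$ we have $0\leq G_\nu\leq(\kappa-\Lambda)\eta|\nabla v|^2$, so $\nabla v=0$. For $t=0,1$ the value of $\nabla v$ is given by the data. In each case $\max G\leq C$.
\end{proof}

\subsection{Double time derivative and Laplacian}

\begin{lemma}\label{lem:a}
We have $a\leq C$ in $N$.
\end{lemma}
\begin{proof}
We first bound $p$ at $t=0$. Let $s=|\nabla v|\leq C$. Where $s>0$, \eqref{eq:grad} gives $\cL s\geq-Ca$, and thus
\[
\cL\big(\eta(s+s^2)\big)\geq-Ca+2\eta\,\Gamma(s,s)+2(1+2s)\Gamma(\eta,s)\geq-C_2a.
\]
Define
\[
G=\eta(s+s^2)+Az-A't,\qquad A=(C_2+1)/m.
\]
Here $A'\leq C$ is chosen so that $Az\leq A't$ in $N$ and $G\leq0$ at $t=1$. Note that $G=0$ at $t=0$. If $G$ had a positive maximum, then $s>0$ and $0<t<1$ at that point.

\vskip4pt
\emph{Case 1: the point is interior.} By \eqref{eq:z}, $\cL G\geq(A\rho_0-C_2)a>0$, which is impossible.

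\vskip4pt
\emph{Case 2: the point lies on $\pa X\times(0,1)$.} By \eqref{eq:mixed}, $s_\nu\leq\kappa s/2$. So $G_\nu\leq(\kappa-\Lambda)\eta(s+s^2)<0$, which is also impossible.

\vskip4pt
Thus $|\nabla v|\leq A't$, and $|p|\leq A'$ at $t=0$. The equation gives $a=(\ve+|p|^2)/\rho_0\leq C$ there, and the same holds at $t=1$. Since $\cL a\geq0$ and $a_\nu=0$, the strong maximum principle and Hopf's lemma show that $a$ attains its maximum at $t=0$ or $t=1$.
\end{proof}

\begin{lemma}\label{lem:B}
We have $B+|p|\leq C$ in $N$.
\end{lemma}
\begin{proof}
Let $G=\eta B+At^2$, with $A\geq1$ to be chosen. On $\pa X\times(0,1)$, Lemma \ref{lem:bdry} gives $G_\nu\leq(\kappa-\Lambda)\eta B<0$, so the maximum is not attained there.

At an interior maximum, $\eta\nabla B=-B\nabla\eta$ and $\eta B_t=-2At$. Hence
\[
\eta\,\Gamma(\eta,B)=-aB|\nabla\eta|^2+2At\langle\nabla\eta,p\rangle.
\]
We use \eqref{eq:aB}, the identity $\cL t^2=2B$, and $|p|^2\leq aB\leq CB$ to obtain
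\[
0\geq\cL G\geq(2A-C_3)B-CA\sqrt B,
\]
where $C_3$ does not depend on $A$. Taking $A=C_3+1$ gives $B\leq C$ at this point. For $t=0,1$ we have $B=\rho_i$. So $B\leq C$ everywhere, and then $|p|^2\leq aB\leq C$.
\end{proof}

\subsection{The full Hessian}

\begin{lemma}\label{lem:full}
We have $|\nabla^2u|\leq C$ in $N$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest eigenvalue of $S$. Since $|\mathrm{tr}\,S|\leq C$, we have $|S|\leq n\max\{\lambda,0\}+C$. It therefore suffices to bound
\[
G=\eta\lambda+|\nabla u|^2
\]
from above. Let $(x_0,t_0)$ be a maximum point of $G$. We may assume that $0<t_0<1$ and $\lambda(x_0,t_0)\geq1$. Take a unit eigenvector $\xi$ for $\lambda$ at this point. For any local extension of $\xi$ to a unit field independent of $t$, the function $\tilde G=\eta S(\xi,\xi)+|\nabla u|^2$ has a local maximum at $(x_0,t_0)$.

\vskip4pt
\emph{Case 1: $x_0\in\pa X$.} Since $\nu$ is an eigenvector of $S$, we may choose $\xi$ tangential or normal. Extend it so that it is parallel along the normal geodesic. By \eqref{eq:third} and \eqref{eq:mixed},
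\[
0\leq\tilde G_\nu\leq\eta(-\Lambda\lambda+n\kappa\lambda)+C=-\eta\lambda+C.
\]
So $\lambda\leq C$.

\vskip4pt
\emph{Case 2: $x_0$ is interior.} Extend $\xi$ by radial parallel transport, so that $\nabla\xi=0$ and $\Delta\xi=0$ at $x_0$. In an orthonormal frame,
\[
\cL\big(P(\nabla u)\big)=P(\cL\nabla u)+a(\Delta P)(\nabla u)+2\sum_i(\nabla_iP)(a\nabla_i\nabla u-p_ip).
\]
Because $|p|^2\leq Ca$, this formula, \eqref{eq:grad} and \eqref{eq:hess} give
\[
\cL\big(S(\xi,\xi)\big)\geq-Ca(|\nabla^2u|+1).
\]
The first derivatives of $\tilde G$ vanish at $(x_0,t_0)$. Hence
\[
\eta\,\Gamma\big(\eta,S(\xi,\xi)\big)=-a\lambda|\nabla\eta|^2-2a\nabla^2u(\nabla u,\nabla\eta)+2\langle p,\nabla u\rangle\langle p,\nabla\eta\rangle\geq-Ca(|\nabla^2u|+1).
\]
By \eqref{eq:Gamma}, \eqref{eq:grad} and $|p|^2/a\leq B\leq C$,
\[
\cL|\nabla u|^2\geq2a\Big|\nabla^2u-\frac{p\otimes p}{a}\Big|^2-Ca\geq a|\nabla^2u|^2-Ca.
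\]
Every error term carries the factor $a>0$. Adding up, we find
\[
0\geq a^{-1}\cL\tilde G\geq|\nabla^2u|^2-C|\nabla^2u|-C,
\]
and again $\lambda\leq C$.
\end{proof}

\subsection{Counter-examples to $C^3$ regularity at the edge}

\begin{proposition}\label{prop:edge}
Suppose that $|\pa_\nu\rho_0|>2|\II|\rho_0$ at some $x_0\in\pa X$. Then, for every $\phi_1\in\cH$ and $\ve>0$, the solution is not $C^3$ near $(x_0,0)$. Such $\phi_0$ exist for every $X$ and every $x_0\in\pa X$.
\end{proposition}
\begin{proof}
If $u$ were $C^3$ near $(x_0,0)$, the inequality $|B_\nu|\leq2|\II|B$ of Lemma \ref{lem:bdry} would persist at that point, where $B=\rho_0$. For the last assertion, recall that every smooth positive function with mean value one equals $1+\Delta\phi_0$ for some $\phi_0\in\cH$.
\end{proof}

\section{Existence of solutions: Proof of Theorem \ref{thm:1}}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:1}]
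Uniqueness follows from Lemma \ref{lem:comp}. For existence, fix $\ve$ and consider \eqref{eq:main} with data $\sigma\phi_0$ and $\sigma\phi_1$, where $0\leq\sigma\leq1$. Since $m\leq1$, the corresponding densities are at least $m$.

Any admissible solution in $C^{2,\alpha}(N)$ is smooth away from the edge, by the Schauder theory for the Dirichlet and Neumann problems. Section \ref{sec:est} then bounds its $C^2$ norm independently of $\sigma$, $\alpha$ and $\ve$. Lemma \ref{lem:EK} gives a $C^{2,\alpha_0}$ bound, where $\alpha_0$ and the bound depend on $\ve$ but not on $\sigma$.

Fix $\alpha<\alpha_0$, and let $\Sigma$ be the set of $\sigma$ for which an admissible $C^{2,\alpha}$ solution exists. It contains $0$, with solution $\ve t(t-1)/2$. It is closed by the Arzel\`a--Ascoli theorem. It is open by Lemma \ref{lem:lin} and the implicit function theorem. Hence $1\in\Sigma$.
\end{proof}

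\begin{proposition}\label{prop:weak}
As $\ve\to0$, $u^\ve$ converges in $C^1(N)$ to the unique admissible $C^{1,1}$ solution of \eqref{eq:main} with $\ve=0$.
\end{proposition}
\begin{proof}
Along a subsequence, $u^\ve\to u$ in $C^1$, and the second derivatives converge weakly$^*$ in $L^\infty$. The limit satisfies the boundary conditions. It is admissible because $\cC$ is closed and convex. For $w\in C^{1,1}$, mollification shows that
\[
Q(w)=\pa_t\big(w_t(1+\Delta w)\big)-\mathrm{div}(w_t\nabla w_t)
\]
in the sense of distributions. This expression passes to the limit, so $Q(u)=0$ almost everywhere.

Let $\tilde u$ be another admissible solution, and let $w=(1-\delta)\tilde u+\delta u^1$, where $u^1$ is the solution with $\ve=1$. By Lemma \ref{lem:alg}(i), $w$ is admissible and $Q(w)\geq\delta^2$. Lemma \ref{lem:comp} gives $w\leq u$. Letting $\delta\to0$ we get $\tilde u\leq u$, and equality follows by symmetry. In particular the whole family converges.
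\end{proof}

\section{The distance function: Proof of Theorem \ref{thm:2}}\label{sec:metric}

We follow the scheme of \cite{Chen,CC,CH}. The additional points to check are the boundary terms and the limited regularity at the edge. Since $\int_X(1+\Delta\phi)=\Vol(X)$ on $\cH$, linear paths show that
\begin{equation}\label{eq:dsup}
d(\phi,\phi')\leq\Vol(X)^{1/2}\max|\phi-\phi'|.
\end{equation}
For $u=u^\ve$ define
\[
e(t)=\int_Xu_t^2B,\qquad\cA_\ve(\phi_0,\phi_1)=\int_N\Big(\frac12u_t^2B+\ve u\Big).
\]
For $0<t<1$ we may integrate by parts, using $u_{t\nu}=0$, to get $e'(t)=2\ve\int_Xu_t$. By Lemma \ref{lem:ut},
\begin{equation}\label{eq:e}
e(t)=2\cA_\ve(\phi_0,\phi_1)+O(\ve)\qquad\text{uniformly for }t\in[0,1].
\end{equation}

\begin{lemma}\label{lem:var}
Let $\phi\in\cH$, and let $\psi_s$ be a smooth path in $\cH$, with $s$ derivatives $\psi'$ and $\psi''$. Let $u$ solve \eqref{eq:main} with $\ve>0$ and data $\phi,\psi_s$, and put $\cA(s)=\cA_\ve(\phi,\psi_s)$. Then
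\begin{align}
\cA'(s)&=\int_Xu_t(\cdot,1)\,\psi'(1+\Delta\psi_s),\label{eq:A1}\\
\cA''(s)&\geq\|\psi'\|_{\psi_s}^2+\int_Xu_t(\cdot,1)\big(\psi''(1+\Delta\psi_s)-|\nabla\psi'|^2\big).\label{eq:A2}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lin} and uniqueness, $s\mapsto u$ is locally a smooth map into some $C^{2,\alpha}(N)$. The function $Y=\pa_su$ satisfies $\cL Y=0$, $Y_\nu=0$, $Y(\cdot,0)=0$ and $Y(\cdot,1)=\psi'$. It is smooth for $0<t<1$.

Integrate by parts on $X\times[\delta,1-\delta]$. The lateral terms vanish because $Y_\nu=u_{t\nu}=0$, and we obtain
\[
\int_\delta^{1-\delta}\!\!\int_X\Big(u_tY_tB+\frac12u_t^2\Delta Y+\ve Y\Big)
=\Big[\int_Xu_tYB\Big]_\delta^{1-\delta}+\int_\delta^{1-\delta}\!\!\int_XY\big(\ve-Q(u)\big).
\]
The last integral is zero, and letting $\delta\to0$ gives \eqref{eq:A1}. Differentiating \eqref{eq:A1} and integrating the term $u_t\psi'\Delta\psi'$ by parts, we find
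\[
\cA''(s)=\int_XY(BY_t-\nabla_pY)\Big|_{t=1}+\int_Xu_t(\cdot,1)\big(\psi''(1+\Delta\psi_s)-|\nabla\psi'|^2\big).
\]

Let $F(t)=\int_XY^2B$. For $0<t<1$, integration by parts gives
\[
F'=2\int_XY(BY_t-\nabla_pY),\qquad
F''=2\int_X\big(Y\cL Y+\Gamma(Y,Y)\big)\geq2\int_X\frac{(BY_t-\nabla_pY)^2}{B}.
\]
The last step uses $\cL Y=0$ and $|p|^2\leq aB$. The formula for $F'$ extends continuously to $[0,1]$. By the Cauchy--Schwarz inequality $(F')^2\leq2FF''$, so $\sqrt{F+\delta^2}$ is convex for every $\delta>0$. Since $F(0)=0$, letting $\delta\to0$ gives $F'(1)\geq2F(1)$. This is \eqref{eq:A2}.
\end{proof}

\begin{lemma}\label{lem:dist}
We have $d(\phi_0,\phi_1)^2=\lim_{\ve\to0}2\cA_\ve(\phi_0,\phi_1)$, and this number is positive if $\phi_0\neq\phi_1$.
\end{lemma}
\begin{proof}
For $0<t<1$, the path $t\mapsto u^\ve(\cdot,t)$ is smooth in $\cH$ and has speed $\sqrt{e(t)}$. Hence \eqref{eq:dsup} and \eqref{eq:e} give $d(\phi_0,\phi_1)^2\leq\liminf2\cA_\ve$.

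Conversely, let $\psi_s$, $0\leq s\leq1$, be a piecewise smooth path from $\phi_0$ to $\phi_1$, and take $\phi=\phi_0$ in Lemma \ref{lem:var}. By \eqref{eq:A1} and \eqref{eq:e},
\[
|\cA'|\leq\sqrt{2\cA+C\ve}\,\|\psi'\|_{\psi_s},
\]
where $C$ depends on the path and is chosen so that $2\cA+C\ve>0$. Lemma \ref{lem:ut} shows that $\cA(0)=O(\ve)$. Integrating in $s$, we see that $\limsup\sqrt{2\cA_\ve(\phi_0,\phi_1)}$ is at most the length of the path. This proves the formula.

By convexity in $t$, $u^\ve_t(\cdot,0)\leq\phi_1-\phi_0\leq u^\ve_t(\cdot,1)$. Evaluating \eqref{eq:e} at $t=0$ and $t=1$ gives
\[
d(\phi_0,\phi_1)^2\geq\max\Big\{\int_X(\phi_0-\phi_1)_+^2\rho_0,\ \int_X(\phi_1-\phi_0)_+^2\rho_1\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first assertion is Proposition \ref{prop:weak}, and $d$ is a metric by Lemma \ref{lem:dist}. Put $D=d(\phi_0,\phi_1)$. By \eqref{eq:dsup}, $u^\ve(\cdot,t)$ converges to a point $\gamma(t)\in\overline{\cH}$, which we identify with $u(\cdot,t)$. By \eqref{eq:e} and Lemma \ref{lem:dist}, $d(\gamma(t),\gamma(t'))\leq D|t-t'|$. The triangle inequality forces equality, so $\gamma$ is a constant speed geodesic.

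\begin{claim}
For every $\phi\in\overline{\cH}$, the function $s\mapsto d(\phi,\gamma(s))^2-D^2s^2$ is convex on $[0,1]$.
\end{claim}

By density we may take $\phi\in\cH$. Apply Lemma \ref{lem:var} to $\psi_s=u^{\ve'}(\cdot,s)$, with $s$ in a compact subinterval of $(0,1)$. The last integral in \eqref{eq:A2} is $\ve'\int_Xu_t(\cdot,1)$. By Lemma \ref{lem:ut}, its absolute value is at most $C\ve'+C(\ve')\ve$, where $C$ is independent of $\ve$, $\ve'$ and the subinterval. Moreover, $\|\psi'\|^2_{\psi_s}\to D^2$ uniformly in $s$ as $\ve'\to0$.

Let $\ve\to0$ first. We find that $d(\phi,\psi_s)^2-(D^2-\omega)s^2$ is convex on $(0,1)$, where $\omega\to0$ as $\ve'\to0$. Letting $\ve'\to0$ proves the claim.

In particular, $c=\gamma(1/2)$ satisfies
\begin{equation}\label{eq:CN}
d(\phi,c)^2\leq\tfrac12d(\phi,\phi_0)^2+\tfrac12d(\phi,\phi_1)^2-\tfrac14d(\phi_0,\phi_1)^2\qquad\text{for all }\phi\in\overline{\cH}.
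\end{equation}
Now approximate two arbitrary points of $\overline{\cH}$ by pairs in $\cH$, with midpoints $c_j$. Using \eqref{eq:CN} with $c=c_j$ and $\phi=c_k$, we see that $(c_j)$ is a Cauchy sequence. Its limit is a midpoint which again satisfies \eqref{eq:CN}. A complete metric space with midpoints is geodesic, and \eqref{eq:CN} is the Bruhat--Tits criterion for such a space to be CAT(0); see \cite[Chapter II.1]{BH}. Geodesics in a CAT(0) space are unique, which completes the proof.
\end{proof}

\section{The role of convexity: Proof of Theorem \ref{thm:3}}\label{sec:convex}

We need the second order expansion of a short geodesic.

\begin{lemma}\label{lem:short}
Let $\phi\in\cH$ and $\rho=1+\Delta\phi$, and let $\psi\in C^\infty(X)$ satisfy $\psi_\nu=0$. If $u_\delta$ is the geodesic from $\phi-\delta\psi$ to $\phi+\delta\psi$, then
\[
\delta^{-2}\big(u_\delta(\cdot,\tfrac12)-\phi\big)\longrightarrow-\frac{|\nabla\psi|^2}{2\rho}\qquad\text{uniformly as }\delta\to0.
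\]
\end{lemma}
\begin{proof}
For smooth $\chi$ with $\chi_\nu=0$, let $w=\phi+\delta(2t-1)\psi+2\delta^2t(t-1)\chi$. This function has the same boundary data as $u_\delta$, and
\[
w(\cdot,\tfrac12)=\phi-\tfrac12\delta^2\chi,\qquad Q(w)=4\delta^2(\chi\rho-|\nabla\psi|^2)+O(\delta^3).
\]
If $\chi\rho>|\nabla\psi|^2$ on $X$, then for small $\delta$ the function $w$ is admissible and $Q(w)>0$. Lemma \ref{lem:comp} gives $w\leq u_\delta$.

If $\chi\rho<|\nabla\psi|^2$ on $X$, then $Q(w)<0$ for small $\delta$, and we claim that $u_\delta\leq w$. Otherwise, for small $\ve>0$, the function $f=w-u_\delta^\ve$ has a negative minimum at a point with $0<t<1$. Even if this point is on the boundary, all first derivatives of $f$ vanish there, because $f_\nu=0$. So the Hessian of $f$ in $(x,t)$ is nonnegative, and $(f_{tt},\Delta f,\nabla f_t)\in\cC$. Lemma \ref{lem:alg}(i) gives $Q(w)\geq\ve$ at this point, a contradiction.

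Smooth functions with $\chi_\nu=0$ are dense in $C^0(X)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Assume (i). By \eqref{eq:aB} and \eqref{eq:key}, the solution $u^\ve$ satisfies $\cL B\geq0$ and $B_\nu\leq0$. So $B$ attains its maximum at $t=0$ or $t=1$, and (ii) follows as $\ve\to0$. The converse takes two steps.

\vskip4pt
\emph{Step 1: a local inequality.} Assume (ii). Let $x_0\in X$, and let $\psi\in C^\infty(X)$ satisfy $\psi_\nu=0$ and be harmonic in a small relatively open neighborhood $U$ of $x_0$. Choose $\phi\in\cH$ whose density $\rho$ equals its maximum $\rho^*$ on a smaller neighborhood $U'$ and is less than $\rho^*$ on $X\setminus U$. For small $\delta$, the densities $\rho\pm\delta\Delta\psi$ are at most $\rho^*$.

Let $\zeta\geq0$ be smooth and supported in $U'$, with $\zeta_\nu=0$. By (ii),
\[
\int_X\big(u_\delta(\cdot,t)-\phi\big)\Delta\zeta\leq0
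\]
for almost every $t$, and by continuity for every $t$. Lemma \ref{lem:short} gives $\int_X|\nabla\psi|^2\Delta\zeta\geq0$. By Green's formula, Bochner's formula and \eqref{eq:mixed}, this is
\[
\int_X\zeta\big(|\nabla^2\psi|^2+\Ric(\nabla\psi,\nabla\psi)\big)+\int_{\pa X}\zeta\,\II(\nabla\psi,\nabla\psi)\geq0.
\]
If $x_0$ is interior, concentrating $\zeta$ at $x_0$ gives $|\nabla^2\psi|^2+\Ric(\nabla\psi,\nabla\psi)\geq0$ at $x_0$. If $x_0\in\pa X$, we first shrink the support of $\zeta$ in the normal direction, keeping its boundary values. We then get $\II(\nabla\psi,\nabla\psi)\geq0$ at $x_0$.

\vskip4pt
\emph{Step 2: choice of $\psi$.} Let $\xi\in T_{x_0}X$, tangential if $x_0\in\pa X$. Choose a smooth $\psi_0$ with $\pa_\nu\psi_0=0$, $\nabla\psi_0(x_0)=\xi$ and $\Delta\psi_0(x_0)=0$. If $x_0$ is interior, require also $\nabla^2\psi_0(x_0)=0$.

Let $\chi_r$ be a standard cut-off function, equal to $1$ on $B_r(x_0)$ and supported in $B_{2r}(x_0)$. Since $\Delta\psi_0(x_0)=0$, we have $\chi_r\Delta\psi_0\to0$ in $C^{1/2}(X)$ as $r\to0$. Fix a smooth function $\omega$ with integral one, supported away from $x_0$, and solve
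\[
\Delta f_r=-\chi_r\Delta\psi_0+\Big(\int_X\chi_r\Delta\psi_0\Big)\omega,\qquad\pa_\nu f_r=0,\qquad\int_Xf_r=0.
\]
By the Schauder estimates, $f_r\to0$ in $C^2(X)$. The function $\psi=\psi_0+f_r$ is harmonic near $x_0$. Apply Step 1 to it and let $r\to0$. We obtain $\Ric(\xi,\xi)\geq0$ at interior points and $\II(\xi,\xi)\geq0$ at boundary points, which is (i).
\end{proof}

\appendix
\section{Appendix: Even reflection}\label{app}

Let $\hat X$ be the double of $X$, with the smooth structure given by the signed distance $x_n$ to $\pa X$, and let $\hat N=\hat X\times[0,1]$. In Fermi coordinates the doubled metric is $dx_n^2+g_{\alpha\beta}(x',|x_n|)\,dx_\alpha dx_\beta$, and
\[
\Delta=g^{ij}\pa_i\pa_j+b^i\pa_i.
\]
The coefficients $g^{ij}$ and $b^\alpha$, $\alpha<n$, are Lipschitz. The coefficient $b^n$ is odd in $x_n$ and smooth on each side, with a jump at $x_n=0$. We use two elementary facts.
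\begin{itemize}
\item[(a)] If $w\in C^{1,1}(N)$ or $w\in C^{2,\alpha}(N)$, and $w_\nu=0$, then the even extension of $w$ has the same regularity on $\hat N$.
\item[(b)] If $w\in C^{1,\beta}(\hat N)$ is even, $0<\beta\leq1$, then $b^i\pa_iw\in C^{0,\beta}$, because $\pa_nw$ vanishes where $b^n$ jumps.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $u,w\in C^{1,1}(N)$ be admissible and satisfy the Neumann condition. Suppose that $Q(w)\geq Q(u)$ and $Q(w)\geq c>0$ almost everywhere. If $w\leq u$ at $t=0,1$, then $w\leq u$ in $N$.
\end{lemma}
\begin{proof}
Let $\bar\cL$ be the linearization of $Q$ at $\bar u=(u+w)/2$. Since $Q$ is quadratic, $\bar\cL(w-u)=Q(w)-Q(u)\geq0$. Lemma \ref{lem:alg}(i) gives $Q(\bar u)\geq c/4$. So $\bar\cL$ is uniformly elliptic on $\hat N$, with bounded measurable coefficients. By (a), the strong maximum principle for $W^{2,n+1}_{\rm loc}$ subsolutions \cite[Theorem 9.6]{GT} applies to $w-u$ on $\hat N$.
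\end{proof}

\begin{lemma}\label{lem:lin}
Let $u\in C^{2,\alpha}(N)$ be an admissible solution of \eqref{eq:main} with $\ve>0$. Let $h\in C^\alpha(N)$, and let $\psi_0,\psi_1\in C^{2,\alpha}(X)$ satisfy the Neumann condition. Then there is a unique $w\in C^{2,\alpha}(N)$ with
\[
\cL w=h,\qquad w_\nu=0,\qquad w(\cdot,0)=\psi_0,\qquad w(\cdot,1)=\psi_1.
\]
\end{lemma}
\begin{proof}
Extend all the data evenly. By (a), the second order coefficients of $\cL$ are in $C^\alpha(\hat N)$. The first order coefficients are bounded, and there is no zeroth order term. The Dirichlet problem on $\hat N$ therefore has a unique solution $w$, which lies in $W^{2,q}$ for all $q<\infty$; see \cite[Theorem 9.15]{GT}. By uniqueness $w$ is even, and by the Sobolev embedding it is in $C^{1,\alpha}$. By (b), the first order part of $\cL w$ is in $C^\alpha$. The Schauder theory \cite[Chapter 6]{GT} now gives $w\in C^{2,\alpha}(\hat N)$. Uniqueness on $N$ follows from (a) and uniqueness on $\hat N$.
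\end{proof}

For the last lemma we quote Safonov's estimate \cite{Saf} for Bellman equations, in the following form. Suppose that $u\in C^2$ solves
\[
\inf_k\big(a_k^{ij}(y)\,\pa_i\pa_ju+f_k(y)\big)=0
\]
in a ball or a half ball. Assume that the matrices $a_k$ are uniformly elliptic and that $a_k,f_k$ are bounded in $C^{0,1}$, uniformly in $k$. In the case of a half ball, assume that $u$ has $C^{2,1}$ Dirichlet data on the flat part. Then there is $\alpha_0\in(0,1)$, depending only on the dimension and the ellipticity, such that the $C^{2,\alpha_0}$ norm of $u$ on the concentric ball or half ball of half the radius is bounded in terms of these quantities and $\max|u|$.

\begin{lemma}\label{lem:EK}
Let $u$ be an admissible solution of \eqref{eq:main} with $\ve>0$ and $\|u\|_{C^2(N)}\leq M$. Then $\|u\|_{C^{2,\alpha_0}(N)}\leq C$, where $\alpha_0$ and $C$ depend only on $(X,g)$, $\ve$, $M$ and $\|\phi_i\|_{C^3}$.
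\end{lemma}
\begin{proof}
The even extension of $u$ is $C^2$ on $\hat N$. In a chart of $\hat X$, choose a Lipschitz orthonormal frame, and use it to regard $r(u)=(u_{tt},1+\Delta u,\nabla u_t)$ as a vector in $\R\times\R\times\R^n$. Its values lie in a compact set $K\subset\{r\in\cC;\ Q(r)=\ve\}$ determined by $\ve$, $M$ and $g$. By Lemma \ref{lem:alg}(i),
\[
\inf_{r\in K}\,[r,r(u)]=\ve,
\]
and the infimum is attained at $r=r(u)$.

For $r=(a',B',p')\in K$, the expression $[r,r(u)]$ is the sum of $a'(1+b^i\pa_iu)/2$ and a second order linear operator applied to $u$. This operator is uniformly elliptic and has Lipschitz coefficients. By (b), $b^i\pa_iu$ has Lipschitz norm at most $CM$. The even extensions of $\phi_0$ and $\phi_1$ are $C^{2,1}$. Safonov's estimate therefore applies in each of finitely many charts covering $\hat N$.
\end{proof}

\end{document}
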